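\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{eg}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\D}{\Delta}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Soliton resolution for the delay box and ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The long-time behaviour of the delay box and ball system (BBS) of Nakata, Negishi, Matsuoka and Maruno is determined.
For all delays $\al\geq0$, $\be\geq1$ and every finitely supported integer initial state whose total mass stays bounded, the solution splits in finite time into normal solitons, long-period solitons and a solution of a linear equation.
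The linear part consists of a wave with speed $1$, a jumping wave, and periodic patterns.
This gives a complete list of abnormal solitons, which includes new long-period solitons that leave a periodic wake.
For $\be=0$ we obtain the corresponding result when all boxes have non-negative capacity.
An exact triangle pattern is also given.
\end{abstract}

\noindent{\it Keywords\/}: box and ball systems, delay soliton equations, soliton resolution

\section{Introduction}
\label{sec_intro}

The box and ball system (BBS) of Takahashi and Satsuma~\cite{TS} is a cellular automaton in which every finite configuration eventually breaks up into solitons.
It is an ultra-discrete limit of the discrete Lotka--Volterra equation~\cite{TTMS}, and the same break-up is known for the version with several kinds of balls~\cite{TNS}.
If the boxes may hold arbitrary numbers, including negative ones, a background with speed $1$ remains behind the solitons~\cite{Hirota,WNSRG,KMT,NGW}.

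Nakata, Negishi, Matsuoka and Maruno~\cite{NNMM} took the same limit of a delay version of the discrete Lotka--Volterra equation~\cite{NM}.
For integers $\al,\be\geq0$ and $M=\al+1$, their \textit{delay BBS} can be written as
\begin{equation}
\label{dbbs}
\begin{gathered}
U_{n+\be}^{t+M}-U_n^t=b_n^t-b_n^{t-1}\qquad(t\geq1),\\
b_n^t=\min\Bigl(1-U_n^t,\ \sum_{j\leq n-1}U_j^t-\sum_{j\leq n-1+\be}U_j^{t+M}\Bigr),
\end{gathered}
\end{equation}
where each $U^t$ vanishes for $n\ll0$.
An \textit{initial state} consists of $U^0,\ldots,U^M$.
We always take these to be integer-valued and finitely supported.

The paper~\cite{NNMM} singles out a class of normal initial states and relates it, for $\be=0$, to the BBS with $M$ kinds of balls.
From other states, four abnormal patterns were observed numerically: jumping solitons, long-period solitons, negative solitons with speed $1$, and a triangle pattern.
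The $\tau$-functions of jumping solitons and of a single long-period soliton were found, together with some two-body rules for $\al=1$.
It was left open how to define the abnormal solitons, how to describe states containing several of them, and how to write the triangle pattern exactly.

Our aim is to determine what an arbitrary initial state turns into.
The total mass stays bounded exactly when $U^0$ and $U^M$ have the same mass.
Under this condition alone, theorem~\ref{thm_main} gives the form of the $\tau$-function and of the solution after a finite time, for all $\al\geq0$ and $\be\geq1$.
It shows that the long-period family of~\cite{NNMM} must be enlarged, and that no further kind of soliton can then appear.
The case $\be=0$ is treated in proposition~\ref{prop_zero}.

For $\al=\be=0$ the bilinear form of (\ref{dbbs}) is the ultra-discrete KdV equation, whose Cauchy problem is solved, even for real data, in~\cite{WNSRG,NGW}.
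For $\al=0$, $\be=1$ it is the ultra-discrete Toda equation~\cite{MSTTT} in a moving frame.
Stabilization theorems for related systems of finitely many particles on a cylinder are proved in~\cite{IMS,IMSS}.
We know of no earlier result for general data and general delays.

Our proof does not use scattering theory, but it adapts three familiar ideas.
These are the invariance of path weights under the tropical $R$-matrix~\cite{NY}, the use of the ends of queues as Toda-type coordinates~\cite{TNS}, and a quadratic interaction estimate in the spirit of Glimm~\cite{Glimm}.
Everything we need is proved below.

In section~\ref{sec_cons}, we attach a $\tau$-function to an initial state.
In section~\ref{sec_pat}, we define the solitons and state the main theorem.
Section~\ref{sec_est} contains estimates valid for all times, and section~\ref{sec_proof} derives the main theorem from them.
Section~\ref{sec_con} lists what remains open.

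\section{Construction of the $\tau$-function}
\label{sec_cons}

Put $m=M-\be$ and $\ga=m+1$.
We write $x=(n,t)$ for a point of $\Z^2$, put $H=\{t\geq-1\}$, and use the vectors
\[
s=(1,0),\quad v=(0,1),\quad e=(1,1),\quad d=(\be,M),\quad w=(\be,M+1).
\]
They satisfy
\begin{equation}
\label{vectors}
e+d=s+w,\qquad Me-d=ms.
\end{equation}
A prime denotes the partner in the first relation, so $e'=d$, $d'=e$, $s'=w$ and $w'=s$.
A \textit{$u$-line} is a set $x+\Z u$, and a \textit{row} is an $s$-line.
We write $\D_uF(x)=F(x+u)-F(x)$.
Three linear forms will be used, with the following values:
\[
\begin{array}{l|cccc}
 & s&e&d&w\\\hline
\xi=n-t&1&0&-m&-\ga\\
\zeta=Mn-\be t&M&m&0&-\be\\
\omega=(M+1)n-\be t&M+1&\ga&\be&0
\end{array}
\]
Put $X_e=\xi$ and $X_d=\zeta$.
We name the slower and the faster of $e,d$ by setting $(l,r)=(d,e)$ if $\be\leq M$, and $(l,r)=(e,d)$ if $\be>M$.
The letter $C$ denotes constants that depend only on the delays and the initial state.

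The bilinear equation of~\cite{NNMM} is
\begin{equation}
\label{bl}
F(x+e+d)+F(x)=\max\bigl(F(x+e)+F(x+d),\ F(x+s)+F(x+w)-1\bigr).
\end{equation}
Equivalently,
\begin{equation}
\label{pq}
\min(p,q)=0,\qquad\text{where}\quad p=1+\D_s\D_wF,\quad q=\D_e\D_dF.
\end{equation}
This equation is symmetric in $s,w$ and in $e,d$.
The \textit{pattern} of a function $F$ is
\[
U_n^t=-\D_s\D_vF(n-1,t-1).
\]

\begin{Def}
The \textit{mass} at time $t$ is $\mu_t=\sum_nU_n^t$.
An initial state is \textit{balanced} if $\mu_0=\mu_M$.
\end{Def}

Every normal initial state in the sense of~\cite{NNMM} is balanced.

\begin{lem}
\label{lem_mass}
Every $U^t$ has finite support.
If the initial state is balanced, then $\mu_{t+M}=\mu_t$ for all $t$.
Otherwise $\mu_t$ is unbounded.
\end{lem}
\begin{proof}
Suppose that $U^0,\ldots,U^{t+M}$ have finite support.
Put $\kappa_t=\mu_t-\mu_{t+M}$ and $Y_n=\sum_{j\leq n+\be}U_j^{t+1+M}$.
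For $n\gg0$, equation (\ref{dbbs}) gives
\[
Y_n=\min(Y_{n-1}+1,\mu_{t+1})-\min(1,\kappa_t).
\]
If $\kappa_t\leq0$, then $Y_n$ reaches $\mu_{t+1}-\kappa_t$ and stays there, so $\kappa_{t+1}=\kappa_t$.
If $\kappa_t\geq1$, then $Y_n$ becomes a constant not exceeding $\mu_{t+1}-1$, so $\kappa_{t+1}\geq1$.
The lemma follows by induction.
\end{proof}

When $\be=0$, equation (\ref{dbbs}) says that the \textit{capacity}
\[
c_n=b_n^t+\sum_{i=1}^M(1-U_n^{t+i})
\]
does not depend on $t$.

\begin{lem}
\label{lem_tau}
Let $\be\geq1$, or let $\be=0$ and $c_n=M$ for all $n$.
Then $U$ is the pattern of a solution $F\colon H\to\Z$ of (\ref{bl}) that vanishes for $n\ll0$ in each row.
Conversely, the pattern of any such solution satisfies (\ref{dbbs}).
\end{lem}
\begin{proof}
The functions with pattern $U$ that vanish on the left are
\[
F(n,t)=f(n)-\sum_{i=0}^t\sum_{j\leq n}U_j^i,\qquad f(n)=0\quad(n\ll0).
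\]
For $x=(n-1,t-1)$, the relations $w=v+d$ and $e=v+s$ give
\[
\min(p(x),q(x))=b_n^t+\D_s\D_dF(n-1,t).
\]
Equation (\ref{dbbs}) says precisely that the right-hand side is independent of $t$.
This proves the converse.
The right-hand side depends on $f$ through $\D_s(f(n-1+\be)-f(n-1))$.
If $\be\geq1$, we can therefore choose $f$ recursively from the left so that it vanishes.
If $\be=0$, it equals $c_n-M$, and we take $f=0$.
\end{proof}

We call $F$ the \textit{$\tau$-function} of the state.
Suppose now that the state is balanced.
For $n\gg0$ we have $b_n^0=0$, so $f(n+\be)-f(n)$ is constant there.
By lemma~\ref{lem_mass}, in each row and for $n\gg0$,
\begin{equation}
\label{gauge}
F=\Gamma:=\phi(n)+\psi(t).
\end{equation}
Here the increments of $\phi$ have period $\be$ (with $\phi=0$ if $\be=0$), and those of $\psi$ have period $M$.
The function $\Gamma$ has bounded differences and zero pattern, and $\D_d\Gamma$ is constant.
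Hence
\[
G=F-\Gamma
\]
solves (\ref{bl}) with the same $p$, $q$ and $U$ as $F$, and it vanishes on the right of each row.

\section{Soliton patterns of the delay box and ball system}
\label{sec_pat}

All functions in this section are integer-valued.

\subsection{Normal solitons and long-period solitons}

\begin{Def}
\label{def_normal}
A \textit{normal soliton} is a function $\max(0,n-\rho(t))$, where the increments $\rho(t+1)-\rho(t)$ are at least $1$ and have period $M$, and
\[
L=\rho(t+M)-\rho(t)>\max(M,\be).
\]
\end{Def}

Its pattern is a queue of $1$'s on $\rho(t-1)<n\leq\rho(t)$, and its mean speed is $L/M$.
Queues with $L=\max(M,\be)$ will be counted in the linear part of the solution.

\begin{Def}
\label{def_long}
Let $1\leq\be\leq M$.
A \textit{long-period soliton} is a function
\[
\max(0,\theta),\qquad\theta=P(n)+Q(n-t).
\]
Here the increments of $P$ are at least $0$ and have period $\be$, those of $Q$ are at least $1$ and have period $\ga$, and
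\[
L=Q(\xi+\ga)-Q(\xi)=P(n+\be)-P(n)+1>\ga.
\]
Its \textit{wake} is the pattern $Q(\xi+1)-2Q(\xi)+Q(\xi-1)$ of $\theta$.
\end{Def}

The function $\theta$ is an affine function plus a bounded one.
Its zero line has speed
\begin{equation}
\label{speed}
\frac{\be L}{(M+1)L-\ga}\in\Bigl(\frac{\be}{M+1},\frac{\be}{M}\Bigr).
\end{equation}
Away from this line, the pattern of the soliton is $0$ on the left and equals the wake on the right.
The long-period solitons of~\cite{NNMM} are those in which $Q$ has a constant increment $A$, so that $L=\ga A$ and the wake vanishes.
Their limiting case $A=1$ moves with the jumping waves.

The two families are exchanged by the symmetry between $s$ and $w$.
For $a\in\{s,w\}$, consider the conditions
\begin{equation}
\label{phase}
\D_a\eta=-1,\qquad\D_e\D_d\eta=0,\qquad\D_e\eta\geq0,\qquad\D_d\eta\geq0.
\end{equation}

\begin{lem}
\label{lem_sol}
If $\eta\colon\Z^2\to\Z$ satisfies (\ref{phase}), then $\max(0,\eta)$ and $\max(0,-\eta)$ solve (\ref{bl}).
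The normal solitons are exactly the functions $\max(0,-\eta)$ with $a=s$ and $\D_r\eta\not\equiv0$.
For $1\leq\be\leq M$, the long-period solitons are exactly the functions $\max(0,\eta)$ with $a=w$ and $\D_d\eta\not\equiv0$.
\end{lem}
\begin{proof}
Put $i=\eta(x)$ and $j=\eta(x+e+d)$.
The values $\eta(x+e)$ and $\eta(x+d)$ lie in $[i,j]$ and have sum $i+j$.
Also $\eta(x+a)=i-1$ and $\eta(x+a')=j+1$.
For $\max(0,\eta)$ we thus have $p=0$ and $q\geq0$ if $i\leq0\leq j$, and $p=1$ and $q=0$ otherwise.
Subtracting $\eta$ changes neither $p$ nor $q$, and it gives $\max(0,-\eta)$.

If $a=s$, then $\eta=\rho(t)-n$ and $\D_e\eta=\rho(t+1)-\rho(t)-1$.
The function $\D_d\eta$ is invariant under $s$ and $e$, so it is a constant $L-\be$.
This gives definition~\ref{def_normal}.

If $a=w$, then $\D_e\eta$ is invariant under $w$ and $d$, so it is a function of $n$ with period $\be$.
Let $P$ have these increments.
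Then $Q=\eta-P$ is a function of $\xi$.
Likewise $\D_d\eta$ is a function of $\xi$ with period $\ga$, and $v=w-d$ gives $Q(\xi+1)-Q(\xi)=1+\D_d\eta$.
The condition $\D_w\eta=-1$ now reads $P(n+\be)-P(n)=L-1$.
This gives definition~\ref{def_long}.
In both cases the converse follows by substitution.
\end{proof}

\begin{eg}
For $\al=\be=1$, the function $\max(0,\,2n+\lfloor3(n-t)/2\rfloor)$ is a long-period soliton with speed $3/7$ and wake $\ldots,1,-1,1,-1,\ldots$.
The long-period solitons of~\cite{NNMM} have speeds $A/(3A-1)$ for these delays, so this one is not among them.
\end{eg}

\begin{rem}
\label{rem_occur}
Every long-period soliton arises from a balanced initial state.
Let $\tilde Q$ agree with $Q$ for $\xi\leq0$ and have increment $1$ for $\xi\geq0$, and put $F=\max(0,P+\tilde Q)$.
For $\xi\leq0$ this is the given soliton.
For $\xi\geq-C$ and large $t$ it equals $P+\tilde Q$.
There $q=0$ and $p\geq1$, because the increment of $\tilde Q$ at $\xi-\ga$ is at least its increment at $\xi$.
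Hence $F$ solves (\ref{bl}) for large $t$, and its pattern has finite support and constant mass.
\end{rem}

\subsection{Resolution of an arbitrary balanced state}

\begin{thm}
\label{thm_main}
Let $\al\geq0$, and let either $\be\geq1$, or $\be=0$ and $c_n=M$ for all $n$.
Let $F$ be the $\tau$-function of a balanced initial state.
Then there are a time $t_*$ and finitely many solitons $F_1,\ldots,F_N$, each normal or long-period, such that
\begin{equation}
\label{resolution}
F=F_1+\cdots+F_N+E,\qquad\D_e\D_dE=0\qquad(t\geq t_*).
\end{equation}
Long-period solitons occur only if $1\leq\be\leq\al+1$.
Moreover there is a constant $R$ such that, for $t\geq t_*$, the pattern $V$ of $E$ has the following form.
\begin{itemize}
\item[(i)] If $\be\neq\al+1$, the strips $|\xi|\leq R$ and $|\zeta|\leq R$ are disjoint, and
\[
V_{n+1}^{t+1}=V_n^t\quad(|\xi|\leq R),\qquad
V_{n+\be}^{t+\al+1}=V_n^t\quad(|\zeta|\leq R).
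\]
Between the strips, $V$ is a function of $n-t$ with period $|\al+1-\be|$.
On the left of both strips $V=0$, and on the right of both $V$ is minus the sum of the wakes.
\item[(ii)] If $\be=\al+1$, then $V_{n+\be}^{t+\be}=V_n^t$, and $V=0$ for $|\xi|>R$.
\end{itemize}
\end{thm}

The first strip in (i) carries a rigid wave with speed $1$, which is where negative solitons with speed $1$ end up.
The second carries a jumping wave.
Thus an abnormal soliton is a long-period soliton, a wave with speed $1$, or a jumping wave, and nothing else survives apart from periodic patterns.
Periodic patterns were observed in~\cite{NNMM} for $\al=1$, $\be=8$.

\subsection{The triangle pattern}

Growing mass is the feature by which~\cite{NNMM} distinguishes the triangle pattern.
By lemma~\ref{lem_mass}, this requires an unbalanced state.
The following solution is an exact pattern of this kind.

\begin{prop}
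Let $\be\neq\al+1$.
Put $U_n^t=1$ if $n=t+1-jm$ for an integer $j$ with $1\leq j\leq t/M$, and $U_n^t=0$ otherwise.
Then $U$ solves (\ref{dbbs}) and $\mu_t=\lfloor t/M\rfloor$.
For $\be\geq1$ its $\tau$-function is
\[
F(n,t)=\sum_{j\geq1}\max\bigl(0,\ n-j\be-\max(0,t+1-jM)\bigr).
\]
\end{prop}
\begin{proof}
The difference $U_{n+\be}^{t+M}-U_n^t$ is $1$ at $n=t+1$ and $0$ elsewhere.
Hence $b_n^t$ is $-1$ for $n\geq t+2$ and $0$ elsewhere, and (\ref{dbbs}) holds.
The $j$th term of $F$ produces the $j$th ball.
Finally, $\D_dF=\max(0,n-t-1)$ gives $b_n^t+\D_s\D_dF(n-1,t)=0$, which is (\ref{bl}) by the proof of lemma~\ref{lem_tau}.
\end{proof}

\section{Estimates for the time evolution}
\label{sec_est}

In this section $F$ is as in theorem~\ref{thm_main}.

\subsection{Bounds on the first differences}

\begin{lem}
\label{lem_grad}
The functions $\D_eF$ and $\D_dF$ are bounded on $H$.
If $\be\neq M$, so is $\D_sF$.
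\end{lem}
\begin{proof}
Since $q\geq0$, the function $\D_dF$ does not decrease along $e$, and $\D_eF$ does not decrease along $d$.
Both are bounded in the first $M$ rows, so both are bounded below.
The upper bounds come from weighted paths.

\medskip\noindent\textit{Step 1: paths.}
Fix $u\in\{e,d\}$ and put
\[
k(y)=-\D_s\D_uF(y),\qquad h(y)=k(y)+p(y+s-u')=1+\D_sF(y)-\D_sF(y+s-u').
\]
The definitions give
\begin{equation}
\label{kh}
h(y+w)=k(y)+p(y),\qquad k(y+u')=k(y)+q(y)-q(y+s).
\end{equation}
A path is a sequence of ascents and descents in $H$.
These are built from \textit{jumps}, which have weight $0$, and weighted \textit{steps}.
We use two types.
\begin{itemize}
\item[(I)] An ascent is a jump by $u'$ followed by any number of steps $y\to y+s$ of weight $h(y)$.
A descent is a jump by $s-u$ followed by any number of steps $y\to y+s$ of weight $k(y)$.
\item[(II)] Here $u=d$.
An ascent is a jump by $d-s$ or a step $y\to y+d$ of weight $k(y)$.
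A descent is a jump by $-e$ or a step $y\to y-v$ of weight $h(y)$.
\end{itemize}

\noindent\textit{Step 2: exchange.}
Suppose that an ascent from $z$ reaches a row $t\geq M$ and is followed by a descent.
We show that this pair can be replaced by a descent followed by an ascent, with the same end points and no greater weight.
The intermediate row drops by $M+1$, so the new pair stays in $H$.

For type I, let the pair contain $K$ steps, and put $y_i=z+s-u+is$, $p_i=p(y_i)$ and $q_i=q(y_i)$.
If $j$ of the steps lie in the first half, then by (\ref{kh}) the weights of the two orders are
\[
S+q_j+\sum_{0\leq i<j}p_i\quad\text{(ascent first)},\qquad
S+q_j+\sum_{j<i\leq K}p_i\quad\text{(descent first)},
\]
where $S=\sum_{0\leq i<K}k(y_i)-q_K$.
The first weight is at least $S+\min_{0\leq i\leq K}q_i$.
The second equals this value when $j$ is the last index at which the minimum is attained, because then $q_i>0$ and $p_i=0$ for $j<i\leq K$.

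For type II, put $y=z-v$.
Two jumps commute.
Two steps have weight $k(z)+k(y)+p(y)$ in either order.
With one step and one jump, the weight is $k(z)$ or $k(z-e)+p(z-e)$ if the ascent is first.
It is $h(z)$ or $k(z-e)$, as we choose, if the descent is first.
Now
\[
k(z)=h(z)-p(y)=k(z-e)+q(z-e)-q(y),
\]
and $p(y)$ or $q(y)$ vanishes.
So $k(z)\geq\min(h(z),k(z-e))$, which completes the exchange.

\medskip\noindent\textit{Step 3: a lower bound on weights.}
Consider a path with both ends in the slab $-1\leq t\leq M-1$.
By repeated exchanges we can move it into the slab without increasing its weight.
In each of the following cases, the indicated form is not decreased by any jump and is increased by every step:
\[
\text{type I, }u=e:\ n;\qquad
\text{type I, }u=d,\ \ga\geq0:\ \xi;\qquad
\text{type II, }\ga\leq0:\ \xi.
\]
In these cases a path in the slab consists of a part in the region $F=0$, a bounded number of steps of bounded weight, and a part in the region $F=\Gamma$.

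In the first part $k=0$ and $h=1$.
The same holds in the last part if $u=d$.
If $u=e$, then $k=h-1=-\D_s^2\phi$ in the last part.
The jumps then preserve $n$ modulo $\be$, so the terms $\D_s^2\phi$ telescope to a bounded sum.
Hence, in all three cases, every path with both ends in the slab has weight at least $-C$.

\medskip\noindent\textit{Step 4: conclusion.}
Given $y\in H$, take a path of type I that starts far to the left in the slab and climbs by jumps.
Let it make one descent that runs along the row of $y$ up to $y$, and then return to the slab by jumps.
Its weight is $-\D_uF(y)$.
So $\D_eF\leq C$ always, and $\D_dF\leq C$ if $\ga\geq0$.

Let $\ga<0$.
Take a path of type II that makes $j$ steps by $d$ from a point $x$ of the slab and returns by jumps.
Its weight is $\D_sF(x)-\D_sF(x+jd)$, so $\D_sF\leq C$ on $H$.
Since $d=Me+|m|s$, we again get $\D_dF\leq C$.

Finally let $m\neq0$.
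By (\ref{vectors}), sums of $|m|$ consecutive values of $\D_sF$ in a row are bounded.
Also $p\geq0$ and $w=e+d-s$ give
\[
\D_sF(x)\leq\D_sF(x+w)+1\leq\D_sF(x-s)+C.
\]
These two facts together bound $\D_sF$ from both sides.
\end{proof}

\subsection{Signs of the second differences}

\begin{lem}
\label{lem_sign}
There is a constant $R_0$ such that, on $H$,
\[
\begin{array}{llll}
\text{(a)}&\D_s\D_dG\leq0\quad(\xi\geq R_0),\qquad&\text{(b)}&\D_s\D_eG\leq0\quad(\zeta\geq R_0),\\[2pt]
\text{(c)}&\D_w\D_dF\leq0\quad(\xi\leq-R_0),\qquad&\text{(d)}&\D_w\D_eF\leq0\quad(\zeta\leq-R_0).
\end{array}
\]
In (a) and (c), $F$ and $G$ may be interchanged.
\end{lem}
\begin{proof}
The last sentence holds because $\D_d\Gamma$ is constant.
Let $a\in\{s,w\}$ and $u\in\{e,d\}$, and let $k$ be $-\D_a\D_uF$ or $-\D_a\D_uG$.
At $z=x+a-u'=x+u-a'$ we have
\[
k(x)=k(x-u')+q(x-u')-q(z)=k(x-a')+p(x-a')-p(z).
\]
Since $\min(p(z),q(z))=0$, this gives
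\begin{equation}
\label{rec}
k(x)=\min\bigl(k(x-u')+q(x-u'),\ k(x-a')+p(x-a')\bigr)
\end{equation}
whenever $x-u'$ and $x-a'$ lie in $H$.
In particular, $k(x)\geq0$ if $k\geq0$ at these two points.

The half-planes in (b), (c) and (d) are stable under subtracting the relevant $u'$ and $a'$.
For large $R_0$, the function $k$ vanishes on their intersections with the rows $t<M$.
In (c) and (d) it also vanishes far to the left in every row.
Induction on $t$, and on $n$ within a row, proves these three statements.
The same argument gives
\begin{equation}
\label{aux}
\D_s\D_eF\leq0\qquad(\omega\leq-R_0).
\end{equation}

For (a), let $k=-\D_s\D_dF$ and suppose that $k(x)<0$.
Follow the minimum in (\ref{rec}) backwards until a point $x_0$ with $t<M$ is reached.
This gives a route from $x_0$ to $x$ by moves $e$ and $w$.
The difference $k(x)-k(x_0)$ is the sum of $q$ over its $e$-moves and of $p$ over its $w$-moves.
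Hence $k(x_0)<0$.
So $x_0$ lies in a fixed finite set, and the sum is at most $C$.
If there are $j$ moves by $w$, then $\xi(x)=\xi(x_0)-j\ga$.
This proves (a) for $\ga\geq0$.

Let $\ga<0$.
Each $e$-move lowers $\omega$, and each $w$-move preserves it.
By (\ref{aux}), only a bounded number of $e$-moves can increase $\D_sF$, each by at most $C$.
Each $w$-move changes $\D_sF$ by $p-1$.
Therefore $\D_sF(x)-\D_sF(x_0)\leq C-j$.
Lemma~\ref{lem_grad} gives $j\leq C$, and so $\xi(x)\leq C$.
\end{proof}

\section{Proof of the soliton resolution}
\label{sec_proof}

\subsection{The outer sectors}

The next lemma produces both families of solitons.

\begin{lem}
\label{lem_outer}
Let $a\in\{s,w\}$ and $u\in\{e,d\}$.
Let $T,X$ be integer linear forms with
\[
T(a)=0,\quad T(e)>0,\quad T(d)>0,\qquad X(a)>0,\quad X(u)=0,\quad X(u')\leq0,
\]
and suppose that $D=\{T\geq T_0,\ X\geq X_0\}$ lies in $H$.
Let $W\colon H\to\Z$ solve (\ref{bl}), with $\D_eW$ and $\D_dW$ bounded above.
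Assume that
\[
\D_a\D_eW\leq0,\quad\D_a\D_dW\leq0\quad\text{on }D,\qquad W=0\quad\text{on }D\cap\{T<T_0+T(a')\}.
\]
Then $W$ vanishes far along every $a$-line in $D$.
Moreover there are finitely many functions $\eta_j$ satisfying (\ref{phase}) and $\D_u\eta_j\not\equiv0$ such that
\[
W=\sum_j\max(0,\eta_j)
\]
wherever $T$ and $X$ are both sufficiently large.
\end{lem}
\begin{proof}
We write the proof for $a=s$, using only properties that are symmetric in $s$ and $w$.
A line will mean an $s$-line.
Put $\nu(x)=W(x)-W(x+s)$.
For $x\in D$ we have
\begin{equation}
\label{nu}
\nu(x+e)\geq\nu(x),\qquad\nu(x+d)\geq\nu(x),\qquad\nu(x+w)=\nu(x)+1-p(x).
\end{equation}

\noindent\textit{Step 1: convexity along lines.}
We prove by induction on $T$ that $\nu(z+s)\leq\nu(z)$ for $z\in D$, and that $W$ vanishes far along each line.
Both statements are assumed for $T<T_0+T(w)$.
Otherwise put $x=z-w$.
The points $x$, $z-e$ and $z-d$ lie in $D$ and have smaller $T$.

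If $p(x)=0$, then
\[
\nu(z)=\nu(x)+1\geq\nu(x+s)+1\geq\nu(z+s).
\]
If $p(x)\geq1$, then $q(x)=0$ and $\nu(z)\leq\nu(x)$.
Since $z-e+s=x+d$, we also have
\[
\nu(z)\geq\nu(z-e)\geq\nu(x+d)\geq\nu(x),
\]
and the same holds with $e$ and $d$ exchanged.
So $\nu(x)=\nu(x+e)=\nu(x+d)=\nu(z)$.
Now $\D_e\D_d\nu(x)=-q(x+s)\leq0$ gives $\nu(z+s)=\nu(x+e+d)\leq\nu(z)$.

Far along the line of $z$, the induction hypothesis turns (\ref{bl}) into $W(z+s)=\max(0,W(z)-1)$.
So $W$ eventually vanishes there, and the induction is complete.

\medskip\noindent\textit{Step 2: fronts.}
By step 1, $\nu\geq0$ on $D$.
For $j\geq1$, the set $\{\nu\geq j\}$ is a finite initial segment of each line in $D$.
On a line where it is non-empty, define $\eta_j$ by $\D_s\eta_j=-1$ and by requiring $\eta_j=1$ at the last point of the segment.
On the other lines put $\eta_j=-\infty$.
Then $\eta_1\geq\eta_2\geq\cdots$, and
\begin{equation}
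\label{fronts}
W(x)=\sum_{i\geq0}\nu(x+is)=\sum_{j\geq1}\max(0,\eta_j(x))\qquad(x\in D).
\end{equation}

Call $j$ \textit{escaping} if $\nu\geq j$ at points of $D$ with arbitrarily large $X$.
We claim that the zero of $\eta_j$ on a line then has $X\to\infty$ as $T\to\infty$.
The group $\Z^2/(\Z s+\Z u)$ is generated by $u'$ and has a finite order $I$.
Take $x\in D$ with $\nu(x)\geq j$ and $X(x)$ large.
By (\ref{nu}), $\nu\geq j$ at all points $x+iu'+i'u$ with $0\leq i<I$ and $i'\geq0$.
These points have large $X$, and they meet every line with large $T$.
This proves the claim.

\medskip\noindent\textit{Step 3: escaping fronts become solitons.}
Let $j$ be escaping, and work on lines with large $T$.
By (\ref{nu}), $\D_e\eta_j\geq0$ and $\D_d\eta_j\geq0$.
Put $S_j=\eta_1+\cdots+\eta_j$.
By (\ref{fronts}), $W\geq S_j$ on $D$, with equality where $\eta_j\geq0$ and $\nu\leq j$.

On a given line, let $x$ be the zero of $\eta_j$.
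Then $\nu(x)\leq j-1$ and $\eta_j(x+e+d)\geq0$, and
\[
\nu(x+e+d)=\nu(x+s+w)\leq\nu(x+s)+1\leq j.
\]
So $W=S_j$ at both $x$ and $x+e+d$.
It follows that
\[
\D_e\D_dS_j(x)\geq q(x)\geq0,\qquad\D_eS_j(x)\leq\D_eW(x),\qquad\D_dS_j(x)\leq\D_dW(x).
\]
The left-hand sides are constant on each line.
Thus $\D_eS_j$ is an integer function of the line that is bounded above and does not decrease along $d$.
There are only finitely many lines modulo $d$, so $\D_e\D_dS_j=0$ for large $T$.

All smaller indices are escaping too, so $\D_e\D_d\eta_j=0$ for large $T$.
The function $\D_e\eta_j$ is then invariant under $s$ and $d$.
Extending it with this invariance, we extend $\eta_j$ from large $T$ to a function on $\Z^2$ that satisfies (\ref{phase}).
We have $\D_u\eta_j\not\equiv0$, because otherwise the zeros of $\eta_j$ would stay at bounded $X$.

Each $\D_u\eta_j$ is a non-zero, non-negative integer function on the finite group $\Z^2/(\Z s+\Z u')$.
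The sums $\D_uS_j$ are bounded above independently of $j$.
So only finitely many indices, say $1,\ldots,J$, are escaping.
For large $X$ we have $\nu\leq J$, and (\ref{fronts}) gives the lemma.
\end{proof}

\subsection{The middle sector}

\begin{lem}
\label{lem_mid}
Let $F$ be as in theorem~\ref{thm_main}.
For every $R_1$, the function $q$ is non-zero at only finitely many points of $H\cap\{X_l\geq-R_1,\ X_r\leq R_1\}$.
\end{lem}
\begin{proof}
The sum of $q$ along an $e$-line telescopes to a difference of values of $\D_dF$, and likewise with $e$ and $d$ exchanged.
By lemma~\ref{lem_grad},
\begin{equation}
\label{line}
\sum q\leq C\quad\text{on every $e$-line and every $d$-line.}
\end{equation}
Since $q$ is a non-negative integer, it has finite support on any finite union of such lines.
This proves the lemma for $\be=M$.
For $\be\neq M$, it remains to bound $\sum q$ on the cone
\[
\Sigma=\{X_l\geq R_2,\ X_r\leq-R_2\}
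\]
for one large $R_2$.
The sides of this cone are parallel to $e$ and $d$.

Put $W=G$ if $\be<M$, and $W=F$ if $\be>M$.
By lemma~\ref{lem_sign}, $\D_s\D_rW\leq0$ and $\D_w\D_lW\leq0$ on $\Sigma$ and at all points within any prescribed distance of it, provided $R_2$ is large.
Put
\[
\Theta(x)=W(x+s)-W(x+l),\qquad\sigma=r-s=w-l.
\]
The function $\Theta$ is bounded by lemma~\ref{lem_grad}.
Direct substitution gives
\begin{align}
\Theta(x)-\Theta(x+\sigma)&=1+q(x)-p(x),\label{th1}\\
\Theta(x+l)-\Theta(x)&=q(x+l)-\D_w\D_lW(x+s),\label{th2}\\
\Theta(x+l)-\Theta(x+l+r)&=q(x+l)-\D_s\D_rW(x+l),\label{th3}\\
\D_l\D_r\Theta(x)&=q(x+s)-q(x+l).\label{th4}
\end{align}

For $x\in\Sigma$, put $A=\Theta(x+l)-q(x+l)$ and $B=\Theta(x+r)+q(x+s)$.
By (\ref{th2}) and (\ref{th3}), $A$ is at least as large as both $\Theta(x)$ and $\Theta(x+l+r)$.
By (\ref{th4}), $A+B$ equals their sum.
Convexity of the square gives $\Theta(x)^2+\Theta(x+l+r)^2\leq A^2+B^2$.
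That is,
\begin{equation}
\label{glimm}
\D_l\D_r(\Theta^2)(x)\leq g_1(x+l)+g_2(x+s),
\end{equation}
where
\[
g_1(z)=q(z)^2-2q(z)\Theta(z),\qquad g_2(z)=q(z)^2+2q(z)\Theta(z+\sigma).
\]
By (\ref{th1}) and $pq=0$, we have $g_1+g_2=-2q$.
Also $|g_1|,|g_2|\leq Cq$.

Let $\Pi$ be the half-open parallelogram with sides $Ke$ and $Kd$ at the vertex of $\Sigma$, and sum (\ref{glimm}) over its lattice points.
The left-hand side telescopes on each of the $|m|$ cosets of $\Z e+\Z d$, so its sum is at least $-C$.
The sets $\Pi+l$ and $\Pi+s$ differ from $\Pi$ only within a bounded number of $e$-lines and $d$-lines.
By (\ref{line}), the sum of the right-hand side is therefore at most $C-2\sum_\Pi q$.
Hence $\sum_\Pi q\leq C$ for every $K$.
\end{proof}

\subsection{Proof of theorem~\ref{thm_main}}

\noindent\textit{The right zone.}
Apply lemma~\ref{lem_outer} to $G$ with $a=s$, $u=r$, $T=t$, $T_0=-1$, $X=X_r$ and $X_0$ large.
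Since $\zeta=M\xi+mt$, both $\xi$ and $\zeta$ are large on $D$.
So the sign conditions are (a) and (b) of lemma~\ref{lem_sign}.
We obtain, for some $R_1$,
\[
G=\sum_j\max(0,\eta_j)\qquad(X_r\geq R_1,\ t\gg0).
\]
By lemma~\ref{lem_sol}, each $\max(0,-\eta_j)$ is a normal soliton.

\medskip\noindent\textit{The left zone.}
Equation (\ref{bl}) expresses $F(y)$ through the values at $y-e$, $y-d$, $y-s$, $y-w$ and $y-e-d$.
If $\be\leq M$, then $\omega$ is non-negative on $e,d,s,w$, and induction gives $F=0$ for $\omega\ll0$.
If $\be>M$, the same holds with $\xi$ in place of $\omega$.
In particular, $F=0$ for $X_l\ll0$ when $\be=0$ or $\be>M$.

For $1\leq\be\leq M$, apply lemma~\ref{lem_outer} to $F$ with $a=w$, $u=d$, $T=\omega$ and $X=-\zeta$.
Choose $T_0$ so that $F=0$ for $\omega<T_0+M+1$, and then choose $X_0$ large.
The identities
\[
\be t=M\omega-(M+1)\zeta,\qquad\be\xi=\ga\zeta-m\omega
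\]
show that $D\subset H$ and that (c) and (d) of lemma~\ref{lem_sign} hold on $D$.
We obtain long-period solitons $\max(0,\theta_i)$ whose sum equals $F$ wherever $\omega\geq T_1$ and $-\zeta\geq R_1$, for suitable $T_1$ and a possibly larger $R_1$.

Only finitely many $w$-lines have $T_0\leq\omega<T_1$, and $F$ vanishes far along each of them.
So $F=0$ on $\{\omega<T_1\}$ for large $t$.
By (\ref{speed}), the solitons $\max(0,\theta_i)$ also vanish there for large $t$.
Thus for every $\be$, with an empty sum if $\be=0$ or $\be>M$,
\[
F=\sum_i\max(0,\theta_i)\qquad(X_l\leq-R_1,\ t\gg0).
\]

\noindent\textit{The linear part.}
Put
\[
E=F-\sum_j\max(0,-\eta_j)-\sum_i\max(0,\theta_i).
\]
The normal solitons are strictly faster than $r$, and the long-period solitons are strictly slower than $l$.
So for any fixed $R_2$ and all large $t$,
\begin{equation}
\label{zones}
E=\begin{cases}
0&(X_l\leq-R_1),\\
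F-\sum_i\theta_i&(X_l\geq-R_2,\ X_r\leq R_2),\\
\Gamma+\sum_j\eta_j-\sum_i\theta_i&(X_r\geq R_1).
\end{cases}
\end{equation}
Choose $R_2$ so large that the four points defining $\D_e\D_dE(x)$ always lie in a single zone.
The operator $\D_e\D_d$ annihilates $\Gamma$, $\eta_j$ and $\theta_i$.
By lemma~\ref{lem_mid}, it also annihilates $F$ in the middle zone for large $t$.
This proves (\ref{resolution}).

\medskip\noindent\textit{The pattern of $E$.}
Let $Z$ be the sum of the wakes, which is a function of $\xi$.
By (\ref{zones}), $V=0$ on the left and $V=-Z$ on the right.
For large $t$, the function $\D_eV$ is invariant under $d$, and $\D_dV$ is invariant under $e$.
Evaluating them on $M$ consecutive rows, we find a constant $R$ such that
\[
\D_eV=0\quad(|\zeta|\geq R),\qquad\D_dV=0\quad(\xi\leq-R).
\]
If $\be>M$, then $Z=0$, and we also have $\D_dV=0$ for $\xi\geq R$.
For $\be\neq M$, increase $t_*$ until the two strips are disjoint.
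The stated invariance in each strip follows.
Between the strips $V$ is invariant under both $e$ and $d$, so it is a function of $\xi$ with period $|m|$.
This proves (i).

Let $\be=M$.
Then $\ga=1$, so $Z=0$ and each $\D_d\theta_i$ is constant.
The function $\D_dE$ is a function $g(\xi)$.
By (\ref{zones}), it is zero for $\xi\ll0$ and constant for $\xi\gg0$.
On each $d$-line and for large $t$ we have $\D_s\D_wE=p-1\geq-1$.
Each move by $d$ changes this quantity by
\[
\D_s\D_wg=2g(\xi)-g(\xi+1)-g(\xi-1),
\]
which must therefore be non-negative.
So $g$ is concave and bounded on $\Z$.
Hence it is constant, and equal to $0$.
This proves (ii).
\qed

\subsection{General capacities for $\be=0$}

For $\be=0$, a balanced state has $c_n=M$ outside a finite interval, but not necessarily inside it.

\begin{prop}
\label{prop_zero}
Let $\be=0$, and take a balanced initial state with $c_n\geq0$ for all $n$.
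Then for large $t$ the solution is the sum of two terms.
The first is supported on a fixed finite interval and has period $M$ in $t$.
The second is a balanced solution with all capacities equal to $M$, to which theorem~\ref{thm_main} applies.
\end{prop}
\begin{proof}
We show by induction on $n$ that $U_n^t$ eventually has period $M$ in $t$.
The sites with $n\ll0$ stay empty.
Assume the claim for all sites to the left of $n$, and put $h^t=1-U_n^t$.
For large $t$, equation (\ref{dbbs}) gives
\[
b_n^t=\min(h^t,0),\qquad h^{t+M}=\max(h^t,0)+\min(h^{t-1},0).
\]
The integer $|b_n^t|+\sum_{i=1}^M|h^{t+i}|$ does not increase, and it drops whenever $h^{t-1}<0<h^t$.
So this event eventually stops occurring.
From then on, $h^t>0$ implies $h^{t+M}=h^t$, while $h^t<0$ implies $h^{t+1}\leq0$ and $h^{t+M+1}=h^t$.

Since $M$ and $M+1$ are coprime, positive and negative values cannot both persist.
If negative values persisted, we would have $c_n<0$.
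So eventually $h^t\geq0$ and $h^{t+M}=h^t$.

Now choose $n_0$ with $c_n=M$ for $n>n_0$.
For large $t$, the sites $n\leq n_0$ contribute nothing to the difference of sums in (\ref{dbbs}).
Replacing their contents by $0$ gives the second term.
\end{proof}

The hypothesis $c_n\geq0$ cannot be dropped.
For $\al=\be=0$, take $U_0^0=2$ and $U_0^1=U_1^1=1$, with all other initial values $0$.
Then $c_0=-1$, and the recursion above shows that $U_0^t$ alternates between $2$ and $1$ for ever.

\section{Conclusions}
\label{sec_con}

For $\be\geq1$, we have determined the long-time form of every finitely supported integer solution of the delay BBS with bounded mass.
After a finite time its $\tau$-function is a sum of normal solitons, long-period solitons and a solution of a linear equation.
The abnormal solitons are therefore the long-period solitons of definition~\ref{def_long}, the waves with speed $1$, and the jumping waves.
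By remark~\ref{rem_occur}, every long-period soliton occurs.
For $\be=0$ the same description holds, with a stationary jumping part, when the capacities are non-negative.

Several questions are not answered here.
We have not expressed the emerging solitons in terms of conserved quantities of the initial state, nor given their scattering rule in general.
The proof gives no explicit bound on $t_*$, and it uses the integrality of the data.
For unbalanced states we have only the mass law and one exact triangle pattern, and their general long-time behaviour remains to be found.

\begin{thebibliography}{99}
\bibitem{TS} Takahashi D and Satsuma J 1990 A soliton cellular automaton \textit{J. Phys. Soc. Japan} \textbf{59} 3514
\bibitem{TTMS} Tokihiro T, Takahashi D, Matsukidaira J and Satsuma J 1996 From soliton equations to integrable cellular automata through a limiting procedure \textit{Phys. Rev. Lett.} \textbf{76} 3247
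\bibitem{TNS} Tokihiro T, Nagai A and Satsuma J 1999 Proof of solitonical nature of box and ball systems by means of inverse ultra-discretization \textit{Inverse Problems} \textbf{15} 1639
\bibitem{Hirota} Hirota R 2009 New solutions to the ultradiscrete soliton equations \textit{Stud. Appl. Math.} \textbf{122} 361
\bibitem{WNSRG} Willox R, Nakata Y, Satsuma J, Ramani A and Grammaticos B 2010 Solving the ultradiscrete KdV equation \textit{J. Phys. A: Math. Theor.} \textbf{43} 482003
\bibitem{KMT} Kanki M, Mada J and Tokihiro T 2011 Conserved quantities and generalized solutions of the ultradiscrete KdV equation \textit{J. Phys. A: Math. Theor.} \textbf{44} 145202
\bibitem{NGW} Nimmo J J C, Gilson C R and Willox R 2019 Darboux dressing and undressing for the ultradiscrete KdV equation, arXiv:1903.07315
\bibitem{NNMM} Nakata K, Negishi K, Matsuoka H and Maruno K 2023 A delay analogue of the box and ball system arising from the ultra-discretization of the delay discrete Lotka-Volterra equation, arXiv:2309.00897
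\bibitem{NM} Nakata K and Maruno K 2022 A systematic construction of integrable delay-difference and delay-differential analogues of soliton equations, arXiv:2201.09474
\bibitem{MSTTT} Matsukidaira J, Satsuma J, Takahashi D, Tokihiro T and Torii M 1997 Toda-type cellular automaton and its $N$-soliton solution \textit{Phys. Lett.} A \textbf{225} 287
\bibitem{IMS} Imamura T, Mucciconi M and Sasamoto T 2023 Skew RSK dynamics: Greene invariants, affine crystals and applications to $q$-Whittaker polynomials \textit{Forum Math. Pi} \textbf{11} e27
\bibitem{IMSS} Imamura T, Mucciconi M, Sasamoto T and Scrimshaw T 2026 Skew column RSK dynamics and the box-ball system, arXiv:2606.17525
\bibitem{NY} Noumi M and Yamada Y 2004 Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions \textit{Adv. Stud. Pure Math.} \textbf{40} 371
\bibitem{Glimm} Glimm J 1965 Solutions in the large for nonlinear hyperbolic systems of equations \textit{Commun. Pure Appl. Math.} \textbf{18} 697
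\end{thebibliography}

\end{document}
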